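\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}

\newcommand{\RR}{\mathbb R}
\newcommand{\WW}{\mathbb W}
\newcommand{\XX}{\mathbb X^{(n)}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\rn}{\sqrt n}
\newcommand{\tP}{\tilde\Pi_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{A characterisation of the nonparametric Bernstein--von Mises phenomenon in Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Necessary and sufficient conditions are given for the weak Bernstein--von Mises phenomenon of Castillo and Nickl. For every prior on $L^2$, every true signal and every separable Banach space in which white noise is tight, the phenomenon occurs if and only if the posterior mean is within $o_P(n^{-1/2})$ of the observation. It is also equivalent to the one-dimensional Bernstein--von Mises theorem holding uniformly over the dual unit ball. The proof rests on a dimension-free maximal inequality that is valid for all posterior distributions. For standard product priors the criterion becomes a deterministic bias condition, and the spaces in which it holds automatically are identified. For Student series priors the phenomenon holds uniformly over the whole of $L^2$, in an exactly determined range of multiscale and Sobolev spaces.
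\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62G20; secondary 62G15, 60G15.\\
\emph{Key words.} Bayesian inference, posterior mean, efficiency, maximal inequality.

\section{Introduction}

Suppose that an unknown function $f\in L^2=L^2([0,1])$ is observed in Gaussian white noise,
\begin{equation}\label{model}
dX^{(n)}(t)=f(t)\,dt+\frac1{\rn}\,dW(t),\qquad t\in[0,1].
\end{equation}
Let $\Pi$ be a prior on $L^2$ and $\Pi_n$ the resulting posterior. A Bernstein--von Mises (BvM) theorem asserts that, when the data come from a fixed $f_0$, the posterior is close to a Gaussian law with efficient centre and covariance. In finite dimensions this is true for any prior with a positive continuous density \cite[Chapter 10]{V98}. In $L^2$ it fails even for conjugate priors, by the work of Cox \cite{C93}, Freedman \cite{F99} and Leahu \cite{L11}.

Castillo and Nickl \cite{CN13} found that the theorem can be recovered in a weaker topology. Their main result (Theorems 9 and 10 in \cite{CN13}) concerns product priors whose scales dominate the coefficients of $f_0$. It says that the rescaled posterior converges weakly to white noise in certain negative Sobolev spaces $H(\delta)$, and that the posterior mean $\bar f_n$ is asymptotically linear there. Later theorems treat other priors and other spaces, each by a separate tightness argument. This leaves open for which priors, signals and spaces the phenomenon occurs.

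We answer this question with no assumption on the prior or the signal. Let $B$ be any separable Banach space in which white noise is tight, and let $\XX$ be the observation viewed in $B$. We prove that
\begin{equation}\label{iff}
\text{the weak BvM phenomenon holds in }B
\quad\Longleftrightarrow\quad
\rn\,\|\bar f_n-\XX\|_B\to0\ \text{ in probability}.
\end{equation}
The second conclusion of \cite{CN13} is therefore equivalent to the first, in complete generality. Neither direction is formal. The right-hand side says nothing explicit about the spread of the posterior, and the left-hand side says nothing explicit about its moments.

The criterion can be checked, and it gives negative results as well as positive ones. For the product priors of \cite{CN13}, now without moment conditions, we show that the posterior centred at its mean has the Gaussian limit in every $B$. The BvM phenomenon then holds exactly when the frequentist bias is $o(n^{-1/2})$, and we determine the spaces in which this is automatic. For Student priors we remove every restriction on $f_0$. A consequence is that any prior, after the addition of a small independent Student series, satisfies a multiscale BvM theorem uniformly over $L^2$.

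The proof uses two features of (\ref{model}): the log-marginal likelihood is convex in the data, and the noise is quasi-invariant under $L^2$-shifts. Convexity makes a certain data-dependent shift injective, so that the Cameron--Martin formula can be applied to it. This replaces the coordinatewise bounds of earlier proofs. The argument is specific to Gaussian noise, and we do not obtain a rate for the Gaussian approximation.

The closest results after \cite{CN13} are sufficient conditions in the spaces $H(\delta)$ and in the multiscale spaces $\cM_0(w)$. Castillo and Nickl \cite{CN14} introduced the latter and treated sub-Gaussian product priors. Adaptive theorems are due to Ray \cite{R17} for Gaussian mixtures and spike-and-slab priors, to Castillo and Ro\v ckov\'a \cite{CR21} for trees, and to Agapiou and Castillo \cite{AC24} for heavy-tailed series. Shifting the parameter to compute posterior Laplace transforms is the method of Rivoirard and Rousseau \cite{RR12}, Castillo and Rousseau \cite{CR15} and Castillo \cite{C14}. Rosa \cite{R26} develops an infinitesimal version based on Stein's method. The expression of the posterior mean as a gradient is classical; see Brown \cite{B71}. Our finite-dimensional step is related to the scalar fact that a nearly linear posterior mean forces a nearly Gaussian prior; see Barnes and Dytso \cite{BD25}. The main new ingredient is the maximal inequality of Theorem \ref{max}.

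The rest of this section fixes the setting and states the characterisation. Section \ref{sec:cred} gives consequences for credible sets and contraction rates. Section \ref{sec:bvm} proves the characterisation and applies it to series priors. The remaining proofs are in Section \ref{sec:proofs}.

\subsection{Banach spaces and white noise}

All spaces are real. Let $(e_k)_{k\ge1}$ be an orthonormal basis of $L^2$. Write $\WW(h)=\int h\,dW$ and $g_k=\WW(e_k)$.

\begin{definition}
A separable Banach space $B$, given with a bounded linear map $\iota:L^2\to B$, \emph{carries white noise} if $\sum_k g_k\,\iota e_k$ converges in $B$ almost surely. The sum is denoted by $\WW$ and its law by $\cN$.
\end{definition}

We suppress $\iota$, which need not be injective, and write $\XX=f+\WW/\rn$ in $B$. For $u\in B^*$ let $h_u=\iota^*u\in L^2$, so that $u(\WW)=\WW(h_u)$. The unit ball of $B^*$ is denoted by $U$. By the It\^o--Nisio theorem, $B$ carries white noise exactly when there is a centred Gaussian Borel measure on $B$ with covariance $\langle h_u,h_v\rangle$. The definition thus does not depend on the basis, and it only asks that the limit in the BvM theorem exist. The series also converges in mean, and $\|\WW\|_B$ has all exponential moments \cite{LT91}.

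For a basis $\{\psi_{lk}:l\ge1,\ 1\le k\le2^l\}$ indexed like a wavelet basis, the two standard examples are the completions of $L^2$ for the norms
\[
\|x\|_{H(\delta)}^2=\sum_l2^{-l}l^{-2\delta}\sum_kx_{lk}^2,
\qquad
\|x\|_{\cM_0(w)}=\sup_{l,k}\frac{|x_{lk}|}{w_l}.
\]
Here $\delta>1/2$, and $w$ is \emph{admissible}, meaning $w_l\ge1$ and $w_l/\sqrt l\uparrow\infty$; see \cite{CN13,CN14}. Other examples are $B=\RR$ with $\iota f=\langle f,h\rangle$ for any $h\in L^2$, and $B=C([0,1])$ with $\iota f=\int_0^\cdot f$. One may also take the uniformly continuous functions on any pregaussian class $\mathcal H\subset L^2$, with the norm of $\ell^\infty(\mathcal H)$.

\subsection{The weak Bernstein--von Mises phenomenon}

Throughout, $P$ and $E$ refer to data from (\ref{model}) with $f=f_0$. Let $\beta_B$ be the bounded Lipschitz metric on probability measures on $B$, with test functions satisfying $\|F\|_\infty+\operatorname{Lip}(F)\le1$. Let $\tP$ be the posterior law in $B$ of $Z=\rn(f-\XX)$.

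\begin{definition}[\cite{CN13}, for $B=H(\delta)$]
The \emph{weak BvM phenomenon} holds in $B$ if $\beta_B(\tP,\cN)\to0$ in probability.
\end{definition}

\begin{theorem}\label{main}
Let $B$ carry white noise. Let $\Pi$ be any Borel probability measure on $L^2$ and let $f_0\in L^2$; both may depend on $n$. The posterior mean $\bar f_n$ exists almost surely as a Bochner integral in $B$. With all limits taken in probability, the following are equivalent:
\begin{itemize}
\item[(a)] $\beta_B(\tP,\cN)\to0$;
\item[(b)] $\rn\,\|\bar f_n-\XX\|_B\to0$;
\item[(c)] $\sup_{u\in U}\beta_\RR\big(\tP\circ u^{-1},N(0,\|h_u\|_2^2)\big)\to0$;
\item[(d)] $\sup_{u\in U}\big|\log\int e^{u(z)}\,d\tP(z)-\tfrac12\|h_u\|_2^2\big|\to0$.
\end{itemize}
When they hold, $\int F\,d\tP\to\int F\,d\cN$ for every continuous $F:B\to\RR$ satisfying $|F(z)|\le Ce^{t\|z\|_B}$ for some $C,t$.
\end{theorem}

The suprema are measurable, because the expressions are continuous in $u$ on the weak$^*$ compact metrisable set $U$. Since $f_0$ may vary with $n$, the equivalences also hold uniformly over any set of signals.

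Statement (c) shows that nothing is lost in passing from uniform semiparametric theorems to the nonparametric one. Statement (d) concerns the stability of the prior under shifts. If $L_n$ is the likelihood, then
\[
e^{-\|h_u\|_2^2/2}\int e^{u(z)}\,d\tP(z)=\frac{\int L_n(f-h_u/\rn)\,d\Pi(f)}{\int L_n(f)\,d\Pi(f)}.
\]
So the change-of-variables condition of \cite{CR15}, taken uniformly over $U$, is both necessary and sufficient.

\section{Credible sets and contraction rates}\label{sec:cred}

\subsection{Credible balls}

In Theorems 1--3 of \cite{CN13}, centring a credible set at the posterior mean requires (b) as an additional hypothesis. By Theorem \ref{main} that hypothesis is redundant. Conversely, (b) alone gives exact coverage.

\begin{corollary}\label{cover}
Let $B$ carry white noise, with $\iota\ne0$, and assume (b). For $0<\alpha<1$ let $R_n$ be the $(1-\alpha)$-quantile of $\rn\|f-\bar f_n\|_B$ under $\Pi_n$. Then $R_n=O_P(1)$ and
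\[
P\big(\|f_0-\bar f_n\|_B\le R_n/\rn\big)\to1-\alpha .
\]
\end{corollary}

\subsection{Contraction in general seminorms}

For a countable, bounded, symmetric set $T\subset L^2$ put
\[
\|f\|_T=\sup_{h\in T}\langle f,h\rangle,\qquad
\|\WW\|_T=\sup_{h\in T}\WW(h),\qquad
|T|_2=\sup_{h\in T}\|h\|_2 .
\]
Since $E|\WW(h)|=\sqrt{2/\pi}\,\|h\|_2$, we have
\begin{equation}\label{radius}
|T|_2\le\sqrt{\pi/2}\;E\|\WW\|_T .
\end{equation}
In the next theorem $\|\bar f_n-f_0\|_T$ stands for $\sup_{h\in T}\int\langle f-f_0,h\rangle\,d\Pi_n$.

\begin{theorem}\label{rates}
Let $T_n$ be sets as above, and let $\eps_n>0$ satisfy $\rn\,\eps_n\ge E\|\WW\|_{T_n}$. For any priors and signals, the following are equivalent:
\begin{itemize}
\item[(i)] $\Pi_n(\|f-f_0\|_{T_n}>M_n\eps_n)\to0$ in probability for every $M_n\to\infty$;
\item[(ii)] $\|\bar f_n-f_0\|_{T_n}=O_P(\eps_n)$.
\end{itemize}
\end{theorem}

This applies, for example, to the supremum norm of a wavelet projection of growing dimension. For Gaussian priors and $L^2$-loss, an implication from posterior to mean appears in \cite[Lemma 5]{GRS22}.

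The lower bound on $\eps_n$ cannot be dropped. Take $T_n=\{\pm e_1\}$, $f_0=0$ and $f=s_nn^{-1/2}\xi e_1$, with $\xi\sim N(0,1)$ and $s_n\to0$. The posterior mean is then $O_P(s_n^2/\rn)$, while the posterior spread is of order $s_n/\rn$.

\section{Bernstein--von Mises theorems for general priors}\label{sec:bvm}

Identify $L^2$ with $\ell^2$, and realise $(g_k)$ as the coordinates of $\omega\in\RR^{\mathbb N}$ under the standard Gaussian product measure. Write $\omega(h)=\sum_k\omega_kh_k$ when the series converges. The Cameron--Martin formula states that, for $h\in L^2$ and measurable $\Psi\ge0$,
\begin{equation}\label{CM}
E\big[\Psi(\omega+h)\,e^{-\omega(h)-\|h\|_2^2/2}\big]=E\Psi(\omega).
\end{equation}
Let $\mu$ be the prior law of $\theta=\rn(f-f_0)$, and note that $Z=\theta-\WW$. By Bayes' formula the posterior law of $\theta$ is
\[
d\mu_\omega(\theta)=e^{\omega(\theta)-\|\theta\|_2^2/2-\Lambda(\omega)}\,d\mu(\theta),
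\qquad
\Lambda(\omega)=\log\int e^{\omega(\theta)-\|\theta\|_2^2/2}\,d\mu(\theta).
\]
Here $\omega$ ranges over the set $\Omega_0$ on which $\omega(\theta)$ converges for $\mu$-almost all $\theta$. This set has probability one by Fubini's theorem, and it is invariant under $\ell^2$-shifts. On it, $h\mapsto\Lambda(\omega+h)\in(-\infty,\infty]$ is convex by H\"older's inequality. Since $Ee^\Lambda=1$, formula (\ref{CM}) shows that $\Lambda(\omega+h)$ is almost surely finite for each $h$. When $\Lambda(\omega)$ and $\Lambda(\omega+h)$ are finite,
\begin{equation}\label{tilt}
\int_Ce^{\langle\theta,h\rangle}\,d\mu_\omega(\theta)=e^{\Lambda(\omega+h)-\Lambda(\omega)}\,\mu_{\omega+h}(C)
\qquad\text{for all Borel sets }C.
\end{equation}
In particular each $\langle\theta,h\rangle$ almost surely has a posterior mean.

\subsection{A maximal inequality for posterior distributions}

\begin{theorem}\label{max}
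Let $T\subset L^2$ be countable, bounded and symmetric. For $h\in T$ let $m(h)$ be either the posterior mean or the smallest posterior median of $\langle\theta,h\rangle$, and put $\Delta_T=\sup_{h\in T}m(h)$. Then for every prior, every $f_0$, every $n$ and all $a,r,x>0$,
\[
P\Big(\int e^{\rn\|f-f_0\|_T}\,d\Pi_n(f)>2e^{a+r+x}\Big)
\le P\big(\|\WW\|_T+\tfrac12|T|_2^2>a\big)+e^aP(\Delta_T>r)+e^{-x}.
\]
\end{theorem}

\begin{proof}
By monotone convergence we may assume that $T$ is finite. Fix an ordering of $T$. We work on the set of $\omega\in\Omega_0$ for which $\omega(h)$ converges and $\Lambda(\omega+h)$ is finite for all $h$ in the additive group generated by $T$. This set has probability one and is invariant under that group. Define
\begin{gather*}
A(\omega)=\max_{h\in T}\big[\omega(h)+\tfrac12\|h\|_2^2\big],\\
D^+(\omega)=\max_{h\in T}\big[\Lambda(\omega+h)-\Lambda(\omega)\big],\qquad
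D^-(\omega)=\max_{h\in T}\big[\Lambda(\omega)-\Lambda(\omega-h)\big].
\end{gather*}
We bound the exponential moment by $D^+$, then $D^+$ by $D^-$, and finally $D^-$ by $\Delta_T$.

\emph{Step 1.} Partition $L^2$ into Borel sets $C_h$, $h\in T$, such that $\|\theta\|_T=\langle\theta,h\rangle$ on $C_h$. By (\ref{tilt}),
\[
e^{-A(\omega)-D^+(\omega)}\int e^{\|\theta\|_T}\,d\mu_\omega
\le\sum_{h\in T}e^{-\omega(h)-\|h\|_2^2/2}\,\mu_{\omega+h}(C_h).
\]
By (\ref{CM}) the right-hand side has expectation $\sum_hE\mu_\omega(C_h)=1$. Markov's inequality gives
\begin{equation}\label{step1}
P\Big(\int e^{\|\theta\|_T}\,d\mu_\omega>e^{A+D^++x}\Big)\le e^{-x}.
\end{equation}

\emph{Step 2.} Let $h(\omega)$ be the first maximiser of $h\mapsto\Lambda(\omega+h)$ in $T$. We claim that the map $S\omega=\omega+h(\omega)$ is injective. Otherwise there are $\omega',\omega''$ with $\omega'+h'=\omega''+h''=v$, where $h'=h(\omega')$ strictly precedes $h''=h(\omega'')$. With $d=h''-h'$, the definition of $h(\cdot)$ gives
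\[
\Lambda(v+d)=\Lambda(\omega'+h'')\le\Lambda(v),\qquad
\Lambda(v-d)=\Lambda(\omega''+h')<\Lambda(v).
\]
This contradicts convexity.

Put $\Omega_h=\{\omega:h(\omega)=h\}$. By the claim the sets $\Omega_h+h$ are disjoint. So for $\Psi\ge0$, formula (\ref{CM}) yields
\begin{equation}\label{shift}
E\big[e^{-A}\,\Psi(S\omega)\big]
\le\sum_{h\in T}E\big[1_{\Omega_h}(\omega)\Psi(\omega+h)e^{-\omega(h)-\|h\|_2^2/2}\big]
=\sum_{h\in T}E\big[1_{\Omega_h+h}\Psi\big]\le E\Psi .
\end{equation}
Moreover $D^+(\omega)=\Lambda(S\omega)-\Lambda(S\omega-h(\omega))\le D^-(S\omega)$. Taking $\Psi=1\{D^->y\}$ in (\ref{shift}), we obtain
\begin{equation}\label{step2}
P(D^+>y,\ A\le a)\le e^aP(D^->y)\qquad\text{for all }y.
\end{equation}

\emph{Step 3.} By (\ref{tilt}), $\Lambda(\omega)-\Lambda(\omega-h)=-\log\int e^{-\langle\theta,h\rangle}\,d\mu_\omega$. If $m(h)$ is the mean, this is at most $m(h)$ by Jensen's inequality. If $m(h)$ is a median, the integral is at least $e^{-m(h)}/2$. In both cases $D^-\le\Delta_T+\log2$. Since $A\le\|\WW\|_T+|T|_2^2/2$, the theorem follows from (\ref{step1}) and from (\ref{step2}) with $y=r+\log2$.
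\end{proof}

\subsection{Convergence of the finite-dimensional distributions}

Write $b_n=\int z\,d\tP(z)=\rn(\bar f_n-\XX)$. Its existence is shown at the start of the next subsection.

\begin{lemma}\label{fidi}
Suppose that $u(b_n)\to0$ in probability for every $u\in B^*$. Then for all $u_1,\dots,u_d\in B^*$, the law of $(u_1,\dots,u_d)$ under $\tP$ converges weakly, in probability, to its law under $\cN$.
\end{lemma}

\begin{proof}
Fix $u\in B^*$ and let $h=h_u$. The function $\chi_n(\omega)=\int\langle\theta,h\rangle\,d\mu_\omega-\omega(h)$ equals $u(b_n)$ almost surely. By (\ref{tilt}),
\[
K_n(t):=\log\int e^{tu(z)}\,d\tP(z)=\Lambda(\omega+th)-\Lambda(\omega)-t\,\omega(h).
\]
Almost surely $K_n$ is finite at all integers, hence finite, convex and smooth on $\RR$, with
\[
K_n'(t)=\chi_n(\omega+th)+t\|h\|_2^2 .
\]
The law of $\omega+th$ does not depend on $n$ and is absolutely continuous with respect to that of $\omega$. Hence $K_n'(t)\to t\|h\|_2^2$ in probability for each $t$. As $K_n'$ is monotone and $K_n(0)=0$, the value $K_n(1)$ lies between the lower and upper Riemann sums of $K_n'$ on any fixed grid. Therefore $K_n(1)\to\|h\|_2^2/2$ in probability.

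Apply this to all rational combinations of $u_1,\dots,u_d$. Every subsequence has a further subsequence along which, almost surely, the joint Laplace transform converges to the Gaussian one on $\mathbb Q^d$. By convexity it then converges on $\RR^d$, and weak convergence follows.
\end{proof}

\subsection{Proof of the characterisation}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\|\cdot\|=\|\cdot\|_B$ and $\varsigma=\sup_{u\in U}\|h_u\|_2$. By separability and the Hahn--Banach theorem, any continuous seminorm $N$ on $B$ is the supremum of a countable, bounded, symmetric family of functionals $u$. The corresponding set $T=\{h_u\}$ satisfies $\|f\|_T=N(f)$ and $\|\WW\|_T=N(\WW)$. We may thus apply Theorem \ref{max} to $N$.

\emph{Exponential moments.} Take $N=t\|\cdot\|$. For fixed $n$, all posterior medians of $u(\theta)$, $u\in U$, are bounded in modulus by the posterior $2/3$-quantile of $\|\theta\|$, which is almost surely finite. Choosing first $a$, and then $r$ and $x$, large in Theorem \ref{max} shows that $\int e^{t\|\theta\|}d\mu_\omega<\infty$ almost surely. In particular $\bar f_n$ exists.

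The same choice of constants gives a bound that is uniform in $n$. If the posterior means, or the posterior medians, of $u(\theta)$ are $O_P(1)$ uniformly in $u\in U$, then, as $\|Z\|\le\|\theta\|+\|\WW\|$,
\begin{equation}\label{expmom}
\int e^{t\|z\|}\,d\tP(z)=O_P(1)\qquad\text{for every }t>0 .
\end{equation}
Under (b) this applies, because the means are $u(b_n+\WW)$. It also applies under (c). Indeed, suppose that the supremum in (c) is at most $1/8$. Testing against $y\mapsto\min\{1,(|y|-3\varsigma)_+\}$ gives
\[
\tP(|u|\ge3\varsigma+1)\le\tfrac19+\tfrac14<\tfrac12\qquad\text{for all }u\in U .
\]
The medians of $u(\theta)$ are then bounded in modulus by $3\varsigma+1+\|\WW\|$.

\emph{(a) implies (c).} Composition with $u\in U$ does not increase the bounded Lipschitz norm.

\emph{(c) implies (d).} The function $G_R(y)=e^{\min(y,R)}$ has bounded Lipschitz norm at most $2e^R$, and $0\le e^y-G_R(y)\le e^{2|y|-R}$. Hence
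\[
\sup_{u\in U}\Big|\int e^u\,d(\tP-\cN)\Big|\le2e^R\,o_P(1)+e^{-R}\int e^{2\|z\|}\,d(\tP+\cN)(z).
\]
By (\ref{expmom}), and since $R$ is arbitrary, the left-hand side is $o_P(1)$. As $\int e^ud\cN=e^{\|h_u\|_2^2/2}\ge1$, we may take logarithms.

\emph{(d) implies (b).} Let $\eta_n$ be the supremum in (d). For $0<t\le1$ and $u\in U$, Jensen's inequality gives
\[
t\,u(b_n)\le\log\int e^{tu}\,d\tP\le t^2\varsigma^2/2+\eta_n .
\]
Thus $\|b_n\|\le t\varsigma^2/2+\eta_n/t$, and $t$ is arbitrary.

\emph{(b) implies (a).} Fix $0<\eps<1$, and choose $y>0$ with $16e^{-y/2}\le\eps/2$. Put $t=(y+1)/\eps$ and $\eta=\eps/18$. By separability and dominated convergence, there is a finite-dimensional subspace $V\subset B$ such that the seminorm $N=t\dist(\cdot,V)$ satisfies $EN(\WW)\le\eta$.

Apply Theorem \ref{max} to $N$, with posterior means, $a=r=1$ and $x=y/2$. By (\ref{radius}) we have $|T|_2^2/2\le1/2$. Also $\Delta_T=N(b_n+\WW)\le N(\WW)+o_P(1)$. Since $P(N(\WW)>1/2)\le2\eta$, we get
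\[
P\Big(\int e^{N(\theta)}\,d\mu_\omega>2e^{2+y/2}\Big)\le2\eta+2e\eta+e^{-y/2}+o(1).
\]
Markov's inequality under the posterior now gives $E\mu_\omega(N(\theta)>y)\le8\eta+16e^{-y/2}+o(1)$. As $N(Z)\le N(\theta)+N(\WW)$ and $P(N(\WW)>1)\le\eta$, it follows that
\[
\limsup_nE\,\tP\big(z:\dist(z,V)>\eps\big)\le9\eta+16e^{-y/2}\le\eps .
\]
By (\ref{expmom}) there is $R$ with $\limsup_nE\,\tP(\|z\|>R)\le\eps$. The compact set $K=\{v\in V:\|v\|\le R+\eps\}$ therefore satisfies
\[
\limsup_nE\,\tP\big(z:\dist(z,K)>\eps\big)\le2\eps .
\]
Lemma \ref{fidi} and Lemma \ref{weak} below now give (a).

For the last assertion, truncate $F$ at $\pm R$. The truncation is bounded and continuous, so (a) applies to it. The error is at most $F^2/R$, which is controlled by (\ref{expmom}).
\end{proof}

\subsection{The BvM theorem for product priors}

Let $\Pi$ be the law of $f=\sum_k\sigma_k\xi_ke_k$, where $\sigma_k>0$ and the $\xi_k$ are i.i.d.\ with density $\varphi$. We assume that the series converges in $L^2$ almost surely. Write $f_{0,k}=\langle f_0,e_k\rangle$.

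\begin{condition}\label{cond}
The density $\varphi$ is bounded, and it is continuous and positive at each point $f_{0,k}/\sigma_k$. In addition, one of the following holds:
\begin{itemize}
\item[(A)] $M:=\sup_k|f_{0,k}|/\sigma_k<\infty$, and $\varphi\ge c_\varphi>0$ on $(-\tau,\tau)$ for some $\tau>M$;
\item[(B)] $\varphi$ is log-concave.
\end{itemize}
\end{condition}

Case (A) is the hypothesis of \cite[Theorem 9]{CN13} without its moment assumption. Case (B) places no bound on the ratios $|f_{0,k}|/\sigma_k$.

\begin{theorem}\label{product}
Let $B$ carry white noise and assume Condition \ref{cond}.
\begin{itemize}
\item[(i)] The posterior law of $\rn(f-\bar f_n)$ converges to $\cN$ in $\beta_B$, in probability.
\item[(ii)] The weak BvM phenomenon holds in $B$ if and only if $\rn\,\|E\bar f_n-f_0\|_B\to0$.
\item[(iii)] If $\sum_ke_k$ converges unconditionally in $B$, the phenomenon holds in case (A). If it does not, there are a Gaussian product prior and an $f_0$ satisfying (A) for which the phenomenon fails.
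\end{itemize}
\end{theorem}

The series $\sum_ke_k$ converges unconditionally in $H(\delta)$, so (iii) and Theorem \ref{main} contain Theorems 9 and 10 of \cite{CN13}. The same is true in $\cM_0(w)$ for every admissible $w$. For that space, \cite[Theorem 2 and Remark 3]{CN14} require sub-Gaussian tails, or $w_l/l^{1/p}\uparrow\infty$ when $\varphi(x)\asymp e^{-|x|^p}$ with $1<p<2$. By (iii), no tail condition is needed. Part (i) includes every linear functional $\langle f,h\rangle$ with $h\in L^2$.

\subsection{Heavy-tailed priors and uniformity over $L^2$}

Let $\Pi_S$ be the law of $\sum_{l,k}\sigma_l\xi_{lk}\psi_{lk}$, where the $\xi_{lk}$ are i.i.d.\ Student variables with $\nu>0$ degrees of freedom and $0<\sigma_l\le2^{-l/2}$. We again assume almost sure convergence in $L^2$. This holds, for instance, when $\nu>2$ and $\sigma_l=2^{-l(\gamma+1/2)}$ with $\gamma>0$, and for any $\nu$ when $\sigma_l=2^{-l^2}$. The convolution $\Pi_S*\Pi'$ is the law of the sum of independent draws from $\Pi_S$ and $\Pi'$.

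\begin{theorem}\label{student}
Let $B=\cM_0(w)$ with $w$ admissible. The following are equivalent:
\begin{itemize}
\item[(1)] $\log(1/\sigma_l)/w_l^2\to0$ as $l\to\infty$;
\item[(2)] $\Pi_S$ satisfies the weak BvM phenomenon in $B$ at every $f_0\in L^2$;
\item[(3)] for the priors $\Pi_S*\Pi'$, with $\Pi'$ ranging over all priors on $L^2$,
\[
\sup_{\Pi'}\ \sup_{f_0\in L^2}E\,\beta_B(\tP,\cN)\to0 .
\]
\end{itemize}
If $\sigma_l=2^{-l(\gamma+1/2)}$ with $\gamma>0$, and $B=H(\delta)$ with $\delta>1/2$, then (2) and (3) are each equivalent to $\delta>1$.
\end{theorem}

The priors $\Pi_S$ belong to the class studied by Agapiou and Castillo \cite{AC24}, who prove adaptive near-minimax contraction rates for them. Their Theorem 5 gives the BvM phenomenon with $w_l=l^{1+\eps}$ when $\sigma_l=2^{-l^2}$, and with $w_l=l^{(1+\eps)/2}$ when $\sigma_l=2^{-l(\gamma+1/2)}$. Theorem \ref{student} shows that the exact conditions are $w_l/l\to\infty$ and $w_l/\sqrt l\to\infty$, and that the convergence is then uniform over $L^2$. Its last assertion shows that the bound on $|f_{0,k}|/\sigma_k$ in \cite{CN13} can be dropped for these priors precisely when $\delta>1$.

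\section{Remaining proofs}\label{sec:proofs}

\begin{proof}[Proof of Corollary \ref{cover}]
We follow the argument of \cite[Theorem 1]{CN13}. On $(0,\infty)$ the function $\Phi(t)=\cN(\|z\|_B\le t)$ is log-concave and takes values in $(0,1)$, with limits $0$ and $1$ at the endpoints. It is therefore continuous and strictly increasing. By (a) and (b), $R_n\to\Phi^{-1}(1-\alpha)$ in probability. By (b), $\rn\|\bar f_n-f_0\|_B=\|\WW\|_B+o_P(1)$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
Apply Theorem \ref{max} to $T=T_n/(\rn\eps_n)$. Then $E\|\WW\|_T\le1$, and $|T|_2^2\le\pi/2$ by (\ref{radius}). Under (i), $\Delta_T=O_P(1)$ for the medians. Under (ii), the same holds for the means. In either case
\[
\int\exp\big(\|f-f_0\|_{T_n}/\eps_n\big)\,d\Pi_n(f)=O_P(1).
\]
This implies (i) by Markov's inequality and (ii) by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
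In this proof $E$ refers to the joint law obtained by generating the data under $f_0$ and then drawing $f$ from the posterior. The posterior is the product of the coordinatewise posteriors, so the pairs $(\theta_k,g_k)$ are independent. Put
\[
Z_k=\theta_k-g_k,\qquad b_{n,k}=E[Z_k\mid g_k],\qquad Y_k=Z_k-b_{n,k},\qquad Y_k'=b_{n,k}-Eb_{n,k}.
\]

\emph{Sub-Gaussian bounds.} We show that, with $C$ independent of $n$ and $k$,
\begin{equation}\label{subg}
Ee^{Y_k^2/C}+Ee^{Y_k'^2/C}\le C,\qquad\text{and in case (A) also}\qquad|Eb_{n,k}|\le C .
\end{equation}
Let $\rho$ be the prior law of $\theta_k$ and let $s=\rn\sigma_k$. The posterior of $\theta_k$ is proportional to $e^{-(v-g_k)^2/2}d\rho(v)$.

In case (A), every interval $I$ of length one has $\rho(I)\le\min(1,\|\varphi\|_\infty/s)$, while $\rho([-1,1])\ge2c_\varphi\min(1/s,\tau-M)$. Thus $\rho(I)\le C\rho([-1,1])$. Summing over unit intervals gives
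\[
E\big[e^{Z_k^2/4}\mid g_k\big]
\le\frac{\int e^{-(v-g_k)^2/4}\,d\rho(v)}{e^{-(|g_k|+1)^2/2}\,\rho([-1,1])}
\le Ce^{(|g_k|+1)^2/2}.
\]
Taking fourth roots and using Jensen's inequality, $Ee^{Z_k^2/16}\le C$. The same bound then holds for $b_{n,k}$, and (\ref{subg}) follows.

In case (B), let $\mathsf v(x)$ be the posterior variance of $\theta_k$ when $g_k=x$. The Brascamp--Lieb inequality \cite{BL76} bounds by one the variance of any density of the form $e^{-v^2/2}$ times a log-concave function. So $0\le\mathsf v\le1$. The posterior log-Laplace transform of $\theta_k$ has second derivative $\mathsf v(g_k+t)$ at $t$, whence $E[e^{tY_k}\mid g_k]\le e^{t^2/2}$. As a function of $g_k$, the quantity $b_{n,k}$ has derivative $\mathsf v-1\in[-1,0]$. Gaussian concentration for Lipschitz functions gives the bound on $Y_k'$.

\emph{Comparison with white noise.} We use the contraction principle in the following form \cite[Lemma 4.6]{LT91}. If $(\eta_k)$ and $(\zeta_k)$ are sequences of independent symmetric variables with $P(|\eta_k|>t)\le\kappa P(|\zeta_k|>t)$ for all $t>0$ and some $\kappa\ge1$, then $E\|\sum\eta_kx_k\|\le\kappa E\|\sum\zeta_kx_k\|$ for finite sums in any Banach space. By (\ref{subg}), this applies to the symmetrisations of $Y_k$ and of $Y_k'$, with $\zeta_k$ a fixed multiple of $g_k$. Hence $\sum Y_ke_k$ and $\sum Y_k'e_k$ converge in mean in $B$, and uniformly in $n$,
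\begin{equation}\label{tails}
E\Big\|\sum_{k>J}Y_ke_k\Big\|_B+E\Big\|\sum_{k>J}Y_k'e_k\Big\|_B
\le C\,E\Big\|\sum_{k>J}g_ke_k\Big\|_B\longrightarrow0\qquad(J\to\infty).
\end{equation}
Now $Z=\sum Z_ke_k$ almost surely, and $\sum Y_ke_k$ has conditional mean zero given the data. So $b_n=\sum b_{n,k}e_k$, the series converging in probability. Consequently $b_n$ is Bochner integrable, and
\[
Z-b_n=\sum_kY_ke_k,\qquad b_n-Eb_n=\sum_kY_k'e_k,\qquad Eb_n=\sum_k(Eb_{n,k})e_k .
\]

\emph{Proof of (i) and (ii).} For fixed $k$ the posterior density of $Z_k$ is proportional to
\[
e^{-z^2/2}\,\varphi\Big(\frac{f_{0,k}}{\sigma_k}+\frac{g_k+z}{\rn\sigma_k}\Big).
\]
By dominated convergence it tends to the standard normal density in $L^1((1+|z|)dz)$, for every value of $g_k$. Thus $b_{n,k}\to0$, and the posterior law of $Y_k$ tends to $N(0,1)$. Independence and (\ref{tails}) give (i).

Since $b_{n,k}\to0$ almost surely and $Y_k'$ is uniformly integrable in $n$, we also have $Eb_{n,k}\to0$ and $E|Y_k'|\to0$. With (\ref{tails}) this gives $E\|b_n-Eb_n\|_B\to0$. As $Eb_n=\rn(E\bar f_n-f_0)$, Theorem \ref{main} proves (ii).

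\emph{Proof of (iii).} Under unconditional convergence, $\sup_{|c_k|\le1}\|\sum_{k>J}c_ke_k\|_B\to0$ as $J\to\infty$. In case (A) the numbers $Eb_{n,k}$ are uniformly bounded and tend to zero for each $k$. So $\|Eb_n\|_B\to0$.

Suppose that unconditional convergence fails. Then there are $\kappa>0$, a partition of $\mathbb N$ into consecutive finite intervals $I_j$, and sums $x_j$ of distinct vectors $e_k$ with $k\in I_j$, such that $\|x_j\|_B\ge\kappa$. Choose integers $n_0=1$ and $n_j\ge4^j(|I_1|+\dots+|I_j|)\,n_{j-1}$. Take $\varphi$ standard normal, $\sigma_k=n_j^{-1/2}$ for $k\in I_j$, and $f_0=\sum_jn_j^{-1/2}x_j$. Then $\sum\sigma_k^2<\infty$, and (A) holds with $M=1$. By conjugacy,
\[
Eb_n=-\sum_j\frac{\sqrt{n/n_j}}{1+n/n_j}\,x_j .
\]
At $n=n_i$ the $i$th term equals $-x_i/2$. The other terms have total squared $L^2$-norm at most $\sum_{j\ne i}|I_j|\min(n_i/n_j,n_j/n_i)\le2\cdot4^{-i}$. Hence $\liminf_i\|Eb_{n_i}\|_B\ge\kappa/2$, and the phenomenon fails by (ii).
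\end{proof}

\begin{proof}[Proof of Theorem \ref{student}]
Let $\phi$ be the standard normal density, $\varphi$ the Student density and $\rho_s=\varphi(\cdot/s)/s$. Under the prior $\Pi_S$, the coordinates of $b_n$ are $b_{n,lk}=\mathsf b_s(\rn\,\XX_{lk})$, where $s=\rn\sigma_l$ and
\[
\mathsf b_s(x)=\frac{\int z\,\phi(z)\rho_s(x+z)\,dz}{\int\phi(z)\rho_s(x+z)\,dz}.
\]
We need two estimates, of the bounded-shrinkage type familiar from \cite{JS04}. With constants depending only on $\nu$,
\begin{align}
\sup_x|\mathsf b_s(x)|&\le C\min\big\{1/s,\ \sqrt{\log(2+1/s)}\big\},\label{up}\\
|\mathsf b_s(x)|&\ge|x|-2\qquad\text{if }s\le s_0\text{ and }|x|\le c\sqrt{\log(1/s)}.\label{low}
\end{align}
The first bound in (\ref{up}) follows by integration by parts, since $|\rho_s'|\le(C/s)\rho_s$. For the second, $\varphi(x)\asymp(1+|x|)^{-1-\nu}$ implies that $\rho_s(x+z)/\rho_s(x)$ and its inverse are at most $C\{(1+|z|)(1+1/s)\}^{1+\nu}$. By Jensen's inequality,
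\[
e^{\mathsf b_s(x)^2/4}\le\frac{\int e^{z^2/4}\phi(z)\rho_s(x+z)\,dz}{\int\phi(z)\rho_s(x+z)\,dz}\le C(1+1/s)^{2+2\nu}.
\]
For (\ref{low}), note that $x+\mathsf b_s(x)$ is the mean of the density proportional to $v\mapsto\phi(v-x)\rho_s(v)$. The mass of $\rho_s$ outside $[-1,1]$ is at most $Cs^\nu$. So for small $s$ the normalising constant is at least $\phi(|x|+1)/2$, and
\[
|x+\mathsf b_s(x)|\le1+Cs^\nu(1+|x|)\,e^{(|x|+1)^2/2}.
\]
With $c^2=\nu/2$ and $s_0$ small, this is at most $2$ in the stated range.

\emph{Sufficiency.} Put $\lambda_l=\log(1/\sigma_l)$, so that $\lambda_l\ge(l\log2)/2$. Under $\Pi_S*\Pi'$, condition on the data and on the summand $f'$ drawn from $\Pi'$. The conditional mean of $Z_{lk}$ is $\mathsf b_s(\rn(\XX_{lk}-f'_{lk}))$. Averaging over $f'$ and using (\ref{up}), we find that almost surely
\[
|b_{n,lk}|\le C\min\big\{(\rn\sigma_l)^{-1},\ \sqrt{\lambda_l}\big\},
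\]
whatever $\Pi'$ and $f_0$ are. Thus $\|b_n\|_{\cM_0(w)}$ is bounded by a deterministic null sequence if $\lambda_l/w_l^2\to0$. The same holds for $\|b_n\|_{H(\delta)}$ if $\sum_l\lambda_ll^{-2\delta}<\infty$, which for $\sigma_l=2^{-l(\gamma+1/2)}$ means $\delta>1$. Theorem \ref{main}, applied along arbitrary sequences $(\Pi'_n,f_{0,n})$, gives (3). Taking $\Pi'=\delta_0$ in (3) gives (2).

\emph{Necessity in $\cM_0(w)$.} Suppose that $\lambda_l\ge\kappa w_l^2$ for some $\kappa>0$ and all $l$ in an infinite set $L$. Put $n_l=\lfloor1/\sigma_l\rfloor$ and
\[
f_0=\frac c2\sum_{l\in L}\sqrt{\lambda_l/n_l}\;\psi_{l1}.
\]
This lies in $L^2$, because $\lambda_l/n_l\le2\lambda_le^{-\lambda_l}$ is summable. At $n=n_l$ we have $\log(1/s)\ge\lambda_l/2$ and $\rn\,\XX_{l1}=(c/2)\sqrt{\lambda_l}+g_{l1}$. By (\ref{low}), with probability tending to one as $l\to\infty$ in $L$,
\[
\|b_n\|_{\cM_0(w)}\ge\frac{c\sqrt{\lambda_l}}{4w_l}\ge\frac{c\sqrt\kappa}{4}.
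\]
So (b) fails at $f_0$, and hence so does (a).

\emph{Necessity in $H(\delta)$.} Let $\delta\le1$. Choose integers $m_j\uparrow\infty$ such that the sets $L_j=\{l:m_j\le l\le(1+\gamma/2)m_j\}$ are disjoint. Put $n_j=\lfloor2^{(1+\gamma)m_j}\rfloor$ and $\kappa=(\gamma\log2)/2$. Define $f_{0,lk}=(c/2)\sqrt{\kappa m_j/n_j}$ for $l\in L_j$ and all $k$, and let the other coefficients be zero. Then $\|f_0\|_2^2\le C\sum_jm_j2^{-\gamma m_j/2}<\infty$.

At $n=n_j$ and for $l\in L_j$ we have $\log(1/s)\ge\kappa m_j$. By (\ref{low}), for large $j$ we have $b_{n,lk}^2\ge c'm_j$ whenever $|g_{lk}|\le1$. By Chebyshev's inequality and a union bound, with probability tending to one this happens for at least half of the indices $k$ at every level $l\in L_j$. On that event
\[
\|b_n\|_{H(\delta)}^2\ge\frac{c'm_j}2\sum_{l\in L_j}l^{-2\delta}\ge c''m_j^{2-2\delta}\ge c''.
\]
Again (b) fails, and hence so does (a).
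\end{proof}

\subsection{A criterion for weak convergence in probability}

The following is a standard type of criterion. We include a proof because the measures are random.

\begin{lemma}\label{weak}
Let $Q_n$ be random Borel probability measures on a separable Banach space $B$, and let $Q$ be a fixed one. Suppose that for all $u_1,\dots,u_d\in B^*$ the law of $(u_1,\dots,u_d)$ under $Q_n$ converges weakly, in probability, to its law under $Q$. Suppose also that for each $0<\eps<1$ there is a compact set $K$ with
\[
\limsup_nE\,Q_n\big(z:\dist(z,K)>\eps\big)\le2\eps .
\]
Then $\beta_B(Q_n,Q)\to0$ in probability.
\end{lemma}

\begin{proof}
Enlarge $K$ so that $Q(K^c)\le\eps$, and let $G=\{z:\dist(z,K)\le\eps\}$. By compactness there are $u_1,\dots,u_d\in U$ such that $p(z)=\max_i|u_i(z)|$ satisfies $p\ge\|\cdot\|_B-\eps$ on $K-K$. Given $F$ with $\|F\|_\infty+\operatorname{Lip}(F)\le1$, set
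\[
\tilde F(z)=\min\Big\{1,\ \inf_{v\in K}\big[F(v)+p(z-v)\big]\Big\}.
\]
Then $F-\eps\le\tilde F\le F$ on $K$. Both functions are $1$-Lipschitz, so $|F-\tilde F|\le3\eps$ on $G$. Moreover $\tilde F$ is a function of $\mathbf u=(u_1,\dots,u_d)$ that is bounded by one and $1$-Lipschitz for the maximum norm on $\RR^d$. Hence
\[
\beta_B(Q_n,Q)\le2\beta_{\RR^d}(Q_n\circ\mathbf u^{-1},Q\circ\mathbf u^{-1})+6\eps+2Q_n(G^c)+2Q(G^c).
\]
Taking expectations gives $\limsup_nE\beta_B(Q_n,Q)\le12\eps$.
\end{proof}

\end{document}
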